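# A short proof of Krotov's weight enumerator formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krotov expressed the weight enumerator of a perfect coloring of a Hamming graph, and more generally of any solution of $Af=fS$, as a product of two matrix powers. We prove his theorem in full generality by multiplying $n$ copies of a one-coordinate identity. The proof uses no Krawtchouk polynomials, characters, recurrences or differential equations. It needs no information about the spectrum of $S$ or the rank of $f$. The same argument gives short proofs of three related formulas.

## 1. The theorem and its known proofs

Let $q\ge2$ and $n\ge1$. The Hamming graph $H(n,q)$ has vertex set $V=\{0,\dots,q-1\}^n$. Two words are adjacent when their Hamming distance $d(x,y)$ is $1$. Let $A$ be the adjacency matrix.

An *$S$-perfect structure* is a real or complex $|V|\times\nu$ matrix $f$ such that
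$$Af=fS,$$
where $S$ is a $\nu\times\nu$ matrix. We write $f(x)$ for row $x$ of $f$. If $f$ is the incidence matrix of a partition of $V$, the equation says that the partition is equitable (a *perfect coloring*) with quotient matrix $S$.

For a complex number $c\ne0$, fix any value of $\log c$ and put $c^X=\exp((\log c)X)$ for square matrices $X$.

**Theorem 1** (Krotov [4, Theorem 4]). *Suppose $Af=fS$. For every $x\in V$ and every complex $z\notin\{1,-1/(q-1)\}$,*
$$\sum_{y\in V}z^{d(x,y)}f(y)=f(x)\,(1-z)^{((q-1)nI-S)/q}\,\bigl(1+(q-1)z\bigr)^{(nI+S)/q}.\tag{1}$$

At the two excluded points a base is zero, and the powers need not be defined for general $S$. The left side is a polynomial, so (1) holds there as a limit. In particular, it holds for every $z$ whenever the powers are polynomials in $z$.

### Previous work

Weight distributions of perfect codes go back to Lloyd [7] and to Shapiro and Slotnick [11]. Martin [8] expressed the weight distribution of an equitable partition of a distance-regular graph through polynomials in $S$. Theorems 1–3 of [4] give such polynomial expressions for perfect structures. Their proofs already take only a line or two, and we neither use nor claim to shorten them. Our subject is the closed formula (1), to which I know three earlier routes.

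1. **Krawtchouk polynomials.** Krotov's proof [4] uses the expression of the distance matrices as Krawtchouk polynomials in $A$, the generating function of these polynomials, and the spectrum of $H(n,q)$. It shows that $S$ is diagonalizable when $f$ has full column rank. A second step reduces the general case to that one.

2. **Fourier analysis.** For perfect colorings, (1) is a special case of the local duality theorem of Hyun [2] (binary case) and Vasil'eva [12] (all $q$). Vasil'eva evaluates a character sum, applies Fourier inversion to eigenfunctions, and then diagonalizes $S$.

3. **Differential equations.** The classical method for perfect codes also applies. One counts edges between spheres to obtain a recurrence, converts it into a differential equation, and solves that equation. Krotov [5] uses this method for a three-variable extension when $q=2$.

### What is new

The contribution is the proof in Section 2. It treats all $f$ and $S$ in one step, including rank-deficient $f$ and non-diagonalizable $S$. From the Hamming graph it uses only the definition.

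Its ingredients are standard. Product generating functions for Hamming schemes appear, for example, in Godsil [1]. Up to normalization, identity (3) below is the familiar fact that the noise operator on a product space is an exponential of the Laplacian; see O'Donnell [9, Chapters 2 and 8]. We prove (3) from scratch. The simplification comes from establishing the closed formula for $A$ first, since an exponential passes through $Af=fS$ with no hypothesis on $f$ or $S$.

I know of no earlier proof of Theorem 1 along these lines, although I have not been able to compare with the full texts of the surveys [6, 10].

## 2. The proof

We use two basic properties of the exponential series.

* **(E1)** If $XY=YX$, then $c^Xc^Y=c^{X+Y}$, and powers with exponents $X$ and $Y$ commute whatever their bases.
* **(E2)** If $Xf=fY$, then $c^Xf=fc^Y$, because $X^kf=fY^k$ for all $k$. In particular, $c^X$ acts as $c^\lambda$ on a $\lambda$-eigenvector of $X$.

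**Proof of Theorem 1.** Put $a=1-z$ and $b=1+(q-1)z$. Let $A_i$ be the $0/1$ matrix joining the words that differ in coordinate $i$ only. The $A_i$ commute, and their sum is $A$. The product $\prod_{i\in B}A_i$ is the $0/1$ matrix joining the words that differ exactly on the set $B$.

The matrix $P_i=(I+A_i)/q$ averages over coordinate $i$, so it is a projection. The matrix $I+zA_i=aI+(b-a)P_i$ acts as $a$ on the kernel of $P_i$ and as $b$ on its image. That is,
$$I+zA_i=a^{I-P_i}\,b^{P_i}.\tag{2}$$
Multiply over $i$. By (E1) the exponents add, and $\sum_iP_i=(nI+A)/q$. Hence
$$\bigl(z^{d(x,y)}\bigr)_{x,y\in V}=\prod_{i=1}^n(I+zA_i)=a^{((q-1)nI-A)/q}\,b^{(nI+A)/q}.\tag{3}$$
Now multiply on the right by $f$. By (E2), moving $f$ to the left of the two powers replaces $A$ by $S$. Row $x$ of the resulting identity is (1). ∎

## 3. Three further uses of the argument

Nothing in this section is needed for Theorem 1. Throughout, the variables are chosen so that the bases of all matrix powers are nonzero.

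### 3.1. Enumerators with respect to a set

Section 6 of [4] treats three families of completely regular sets in Hamming graphs separately. One statement covers all three enumerators. Product codes of the kind used here are studied in [3].

**Theorem 2.** *Let $G$ be the Cartesian product of finite regular graphs $G_1,\dots,G_n$ of degrees $k_1,\dots,k_n$, and put $k=\sum_i k_i$. Let $\beta,\gamma\ge1$. For each $i$, let $C_i$ be a set of vertices of $G_i$ such that every vertex in $C_i$ has $\beta$ neighbors outside $C_i$, and every vertex outside $C_i$ has $\gamma$ neighbors in $C_i$. Put $C=C_1\times\dots\times C_n$.*

*If $A(G)f=fS$, then*
$$\sum_y z^{d(y,C)}f(y)=\Bigl(\sum_{y\in C}f(y)\Bigr)(1-z)^{M}\Bigl(1+\frac\beta\gamma z\Bigr)^{nI-M},\qquad M=\frac{kI-S}{\beta+\gamma}.$$

**Proof.** Put $a=1-z$, $b=1+\beta z/\gamma$ and $N_i=(k_iI-A(G_i))/(\beta+\gamma)$. Let $u_i$ and $v_i$ be the indicator row vectors of $C_i$ and its complement. The hypothesis says that
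$$u_iN_i=-v_iN_i=\frac{\beta u_i-\gamma v_i}{\beta+\gamma}.$$
So $N_i$ annihilates $u_i+v_i$ and fixes $\beta u_i-\gamma v_i$. Expanding $u_i$ in these two vectors gives
$$u_i\,a^{N_i}b^{I-N_i}=\frac{b\gamma(u_i+v_i)+a(\beta u_i-\gamma v_i)}{\beta+\gamma}=u_i+zv_i.$$

Take the Kronecker product over $i$. The matrices $I\otimes\dots\otimes N_i\otimes\dots\otimes I$ commute and sum to $N=(kI-A(G))/(\beta+\gamma)$. By (E1),
$$\Bigl(\bigotimes_i u_i\Bigr)a^Nb^{nI-N}=\bigotimes_i(u_i+zv_i).$$
The vector $\bigotimes_i u_i$ is the indicator of $C$. Entry $y$ on the right is $z^{d(y,C)}$, since $d(y,C)$ is the number of indices $i$ with $y_i\notin C_i$. Multiply by $f$ and apply (E2). ∎

The three families in [4] arise as follows.

| Set | Factors | $(\beta,\gamma)$ |
|---|---|---|
| Lattice (Theorem 5 of [4]) | $G_i=H(m,q)$, with $C_i$ the words of sum $0$ modulo $q$ | $(m(q-1),\,m)$ |
| Face (Corollary 1 of [4]) | $G_1=H(m+1,q)$, with $C_1$ the words ending in $0$; for $i>1$, $G_i=K_q$ and $C_i=\{0\}$ | $(q-1,\,1)$ |
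| Subalphabet (Theorem 7 of [4]) | $G_i=K_q$ and $C_i=\{0,\dots,p-1\}$ | $(q-p,\,p)$ |

In the notation of [4], the last enumerator is $f_0Z_{S';n,q/p}(z)$. Its subscripts are misprinted in the arXiv version.

### 3.2. Local duality

Return to $H(n,q)$ with $Af=fS$. For $B\subseteq\{1,\dots,n\}$ with complement $\bar B$, put
$$W_x^B(s,t)=\sum_y s^{|B|-d(x,y)}\,t^{d(x,y)}f(y),$$
where $y$ runs over the words that agree with $x$ outside $B$. This is row $x$ of $\prod_{i\in B}(sI+tA_i)\,f$.

For perfect colorings, the following is a rearrangement of [12, Theorem 2].

**Theorem 3.** *Put $a=s-t$, $b=s+(q-1)t$, $s'=s+(q-2)t$ and $M=((q-1)nI-S)/q$. Then*
$$(ab)^{|\bar B|}\,W_x^B(s,t)=W_x^{\bar B}(s',-t)\,a^Mb^{nI-M}.$$

**Proof.** As in (2),
$$sI+tA_i=a^{I-P_i}b^{P_i},\qquad s'I-tA_i=b^{I-P_i}a^{P_i}.$$
The product of these two matrices is $abI$. Therefore
$$(ab)^{|\bar B|}\prod_{i\in B}(sI+tA_i)=\prod_{i\in\bar B}(s'I-tA_i)\;\prod_{i=1}^n a^{I-P_i}b^{P_i}.$$
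By (E1) and (E2), the last product sends $f$ to $fa^Mb^{nI-M}$. Apply both sides to $f$ and take row $x$. ∎

### 3.3. The triangle enumerator

Let $q=2$ and $Af=fS$. For a triple $(x_1,x_2,x_3)\in V^3$, let $r_j$ be the number of coordinates in which $x_j$ differs from both other words. Put
$$F=f\otimes f\otimes f,\qquad S_1=S\otimes I\otimes I,\quad S_2=I\otimes S\otimes I,\quad S_3=I\otimes I\otimes S.$$
Let $\mathcal E$ be the set of four vectors $\varepsilon\in\{\pm1\}^3$ with $\varepsilon_1\varepsilon_2\varepsilon_3=1$, and write $\mathbf z=(z_1,z_2,z_3)$.

Krotov [5, Section 5] obtained the following formula for perfect colorings, answering a question in [4]. His proof passes through a partial differential equation, and the check of its solution is omitted there as "straightforward but bulky". The proof below needs no such check.

**Theorem 4.**
$$\sum_{(x_1,x_2,x_3)\in V^3} z_1^{r_1}z_2^{r_2}z_3^{r_3}\,F(x_1,x_2,x_3)=\Bigl(\sum_{x\in V}F(x,x,x)\Bigr)\prod_{\varepsilon\in\mathcal E}(1+\varepsilon\cdot\mathbf z)^{(nI+\sum_j\varepsilon_jS_j)/4}.$$

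**Proof.** Let $\sigma_{ji}$ be the permutation matrix on $V^3$ that flips coordinate $i$ of word $j$. These matrices are commuting involutions, and $\bigl(\sum_i\sigma_{ji}\bigr)F=FS_j$.

Let $u$ be the indicator row vector of $\{(x,x,x):x\in V\}$. Every triple of bits arises in exactly one way from $000$ or $111$ by flipping at most one bit. So the left side of the theorem equals
$$u\prod_{i=1}^n\Bigl(I+\sum_jz_j\sigma_{ji}\Bigr)F.\tag{4}$$

Let $U$ be the space of row vectors fixed by $\sigma_{1i}\sigma_{2i}\sigma_{3i}$ for every $i$. It contains $u$ and is invariant under every $\sigma_{ji}$. For fixed $i$, it is the direct sum of joint eigenspaces of $(\sigma_{1i},\sigma_{2i},\sigma_{3i})$, with eigenvalue triples $\delta\in\mathcal E$.

For $\varepsilon,\delta\in\mathcal E$, the number $(1+\varepsilon\cdot\delta)/4$ is $1$ if $\varepsilon=\delta$ and $0$ otherwise. Hence, on $U$,
$$I+\sum_jz_j\sigma_{ji}=\prod_{\varepsilon\in\mathcal E}(1+\varepsilon\cdot\mathbf z)^{(I+\sum_j\varepsilon_j\sigma_{ji})/4},$$
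since both sides act as $1+\delta\cdot\mathbf z$ on the $\delta$-eigenspace. Substitute this in (4), add the exponents by (E1), and move $F$ to the left of the powers by (E2). Since $uF=\sum_xF(x,x,x)$, the result is the right side of the theorem. ∎
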